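\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.75 in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{gl}_n)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\par\medskip\noindent\textbf{Remark.}}{\par\medskip}

\title{Gaussian and non--Gaussian fluctuations of quantum random walks on quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
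\maketitle

\begin{abstract}
Kuan showed that one central element of $\Uq$ has Gaussian fluctuations under a quantum random walk, when level and time are of order $L$ and $q=e^{h/L}$. We prove a joint central limit theorem for all $C^1$ linear statistics of the highest weight with at most exponential growth. It yields a continuum of distinct (2+1)--dimensional Gaussian fields, each having the Gaussian free field as its space--like sections.

We also show that Kuan's element stays Gaussian for $|\log q|=o(L^{-1/3})$, and that for $q>1$ this range is optimal. When $\log q$ is positive and of order $L^{-1/3}$, the multi--time moments converge to an explicit non--Gaussian limit.
\end{abstract}

\section{Introduction}

The random surface growth of Borodin and Ferrari \cite{BF} has Gaussian free field (GFF) fluctuations along space--like paths, on which the level goes down as time goes up. Several models extend these two--dimensional sections to a Gaussian field on all of space--time. Corners of time--dependent Wigner matrices \cite{Bo} and a quantum random walk on $\mathcal{U}(\mathfrak{gl}_n)$ \cite{K} (see also \cite{BB}) both lead to a field $\mathfrak{G}$, and Zhou \cite{Z} treated the orthogonal analog. These results cover every polynomial linear statistic.

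Less is known for the walk on the quantum group $\Uq$, which was introduced by Kuan \cite{Ku}; for $n=2$ see \cite{Bi1,CC}. His main result \cite[Theorem 6.4]{Ku} takes level and time of order $L$ and $q=e^{h/L}$ with $h$ fixed. It concerns one central element $C^{(n)}_q$, the linear statistic of $e^{2hx}$. Because the test function is tied to $q$, a given walk produces only one Gaussian variable at each level and time, and the third index of his field $\G$ runs over different quantum groups. We know of no later result on these fluctuations.

This paper lifts the restriction on the test function and the restriction on $q$. Theorem \ref{All} says that when $L\log q\to h$, the linear statistics of all $C^1$ functions of at most exponential growth converge, jointly at arbitrary levels and times, to a Gaussian field $\G_h$. Each walk therefore has its own (2+1)--dimensional field. These fields agree along space--like paths, $\G_0$ is $\mathfrak{G}$, and no two with $h\geq0$ have the same law.

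Theorem \ref{Range} follows $C^{(n)}_q$ as $L|\log q|\to\infty$. As long as $|\log q|=o(L^{-1/3})$, the limit is Gaussian and solves an additive stochastic heat equation around each ray of the level--time plane. For $q>1$ the exponent $1/3$ is sharp. At the critical scale we find the limit of all joint moments near a ray, and it is not Gaussian. Beyond that scale the standardized observable degenerates.

The argument of \cite{Ku} uses the fact that the Markov operator preserves the span of $C^{(1)}_q,\ldots,C^{(n)}_q$. To reach other central elements and their products, we expand Jucys--Murphy elements of the Hecke algebra into ribbon graphs. Such expansions go back to Biane \cite{Bi2} and Okounkov \cite{O} for symmetric groups, and planar annular diagrams govern the fluctuations of random matrices in \cite{MS}. For larger $|\log q|$ we resum the graphs into a system of interacting random walks. Two works of Borodin and Gorin have related features: the Bessel kernel below is the Riemann function of a telegraph equation, as in \cite{BG1}, and our critical moments resemble the delta Bose gas moments which they matched with the Airy point process in \cite{BG2}.

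Some questions remain open. We do not treat bulk statistics when $L|\log q|\to\infty$, which would include fixed $q$, or the critical scale for $q<1$. For general test functions the covariance of $\G_h$ is a convergent series which we have not summed. At the critical scale we prove convergence of moments only.

Section \ref{Fields} defines the limits, and section \ref{Back} collects background. Section \ref{Walk} constructs the walk and proves exact formulas for it. Section \ref{Part} relates the moments of $C^{(n)}_q$ to a particle system. The two theorems are stated and proved in section \ref{Asympt}. Throughout, $K$ and $c$ denote positive constants independent of $L$, which may change from line to line.

\section{The limiting fields}\label{Fields}

\subsection{A family of (2+1)--dimensional Gaussian fields}

A \textit{loop of order} $k\geq0$ is a finite sequence of edges. The last edge is the \textit{root}. The others are divided into $2k$ consecutive \textit{strands}, which form $k$ pairs, each a \textit{descending} strand followed by an \textit{ascending} one. A strand may be empty, but a pair may not.

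Given $r$ loops with $m_1,\ldots,m_r$ edges, number the edges $1,\ldots,m$ in order. Let $\gamma$ send each edge to the next edge of its loop, cyclically. A \textit{diagram} $\Gamma$ consists of the loops and a partition of the edges into \textit{blocks}. Let $\sigma$ be the permutation which cycles through each block in increasing order. The cycles of $\sigma\gamma$ are the \textit{faces}. The diagram is \textit{connected} if $\sigma$ and $\gamma$ generate a transitive group. In that case Euler's formula gives
\begin{equation}\label{Euler}
r+\#\text{blocks}+\#\text{faces}-m\leq2,
\end{equation}
and $\Gamma$ is \textit{planar} if equality holds.

Fix points $(\eta_i,\tau_i)\in\R_{>0}^2$. A \textit{labelling} gives each edge $j$ of the $i$th loop a level $b_j\in(0,\eta_i]$ and a time $s_j\in(0,\tau_i]$, subject to these rules:
\begin{itemize}
\item times are constant on blocks, and levels are constant on faces;
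\item the root is strictly later than the other edges of its loop;
\item along a descending strand the times strictly decrease and $b_j\leq b_{\gamma^{-1}j}$;
\item along an ascending strand the times strictly increase and $b_j\geq b_{\gamma^{-1}j}$.
\end{itemize}
Let $\mathrm{vol}(\Gamma)$ be the volume of the set of labellings, with one coordinate for each block and each face. Let $\iota(\Gamma)$ count the non--root edges $j$ for which $j$ and $\gamma^{-1}j$ lie in the same face.

Write $\theta=2h$ and $\phi_\theta(x)=(e^{\theta x}-1)/\theta$, with $\phi_0(x)=x$. Call a real $C^1$ function $f$ \textit{admissible} if $|f'(x)|\leq Ke^{K|x|}$. Let $\G_h(f,\eta,\tau)$, for $h\in\R$, be the centered Gaussian family which is linear in $f$, vanishes on constants, and for $f_i'=\phi_{\theta_i}^{k_i}$ satisfies
\begin{equation}\label{Cov}
\E\left[\G_{h_1}(f_1,\eta_1,\tau_1)\,\G_{h_2}(f_2,\eta_2,\tau_2)\right]=\sum_\Gamma\theta_1^{m_1-1-k_1}\theta_2^{m_2-1-k_2}\,2^{-\iota(\Gamma)}\,\mathrm{vol}(\Gamma).
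\end{equation}
The sum is over connected planar diagrams on two loops of orders $k_1,k_2$. The proof of Theorem \ref{All} shows that it converges absolutely, is positive semi--definite, and extends by continuity to all admissible functions. The following properties are proved after that theorem.

\begin{proposition}\label{Props}
(1) The field $\G_0(x^k,\eta,\tau)$ has the law of the field $\mathfrak{G}(k,\eta,\tau)$ of \cite{K,Ku}. If $\eta_1\geq\eta_2$ and $\tau_1\leq\tau_2$, the covariance of $\G_h(f_1,\eta_1,\tau_1)$ and $\G_h(f_2,\eta_2,\tau_2)$ does not depend on $h$.

(2) Let $\mathcal{I}_\theta(\eta,\tau)=e^{\theta\tau}I_0(2\theta\sqrt{\eta\tau})$, where $I_0$ is the modified Bessel function. The covariance of $\G_h(e^{\theta x},\eta_1,\tau_1)$ and $\G_h(e^{\theta x},\eta_2,\tau_2)$ is
$$
\theta^2\int_0^{\eta_1\wedge\eta_2}\int_0^{\tau_1\wedge\tau_2}\mathcal{I}_\theta(\eta_1-a,\tau_1-s)\,\mathcal{I}_\theta(\eta_2-a,\tau_2-s)\,\mathcal{I}_{2\theta}(a,s)\,ds\,da.
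$$

(3) The fields $\G_h$, $h\geq0$, have pairwise distinct laws.
\end{proposition}

\subsection{Limits near a ray}

Let $p_\tau(y)=(2\pi\tau)^{-1/2}e^{-y^2/2\tau}$. Let $\mathcal{H}(\tau,y)$ be the centered Gaussian field with covariance
\begin{equation}\label{Heat}
\E[\mathcal{H}(\tau_1,y_1)\mathcal{H}(\tau_2,y_2)]=\frac14\int_0^{\tau_1\wedge\tau_2}\int_\R p_{\tau_1-s}(y_1-z)\,p_{\tau_2-s}(y_2-z)\,p_{s/2}(z)\,dz\,ds.
\end{equation}
It solves $\partial_\tau\mathcal{H}=\frac12\partial_y^2\mathcal{H}+\frac12\sqrt{p_{\tau/2}(y)}\,\xi$ with zero initial data, where $\xi$ is space--time white noise.

Next fix $(\tau_1,y_1),\ldots,(\tau_r,y_r)$, and let $B_1,\ldots,B_r$ be independent standard Brownian motions. Let $\mathbf{e}=((i_1j_1),\ldots,(i_\nu j_\nu))$ be a sequence of $\nu\geq0$ transpositions of $\{1,\ldots,r\}$. Take the joint density of
$$
B_1(\tau_1),\ldots,B_r(\tau_r),\qquad B_{i_1}(s_1)-B_{j_1}(s_1),\ \ldots,\ B_{i_\nu}(s_\nu)-B_{j_\nu}(s_\nu)
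$$
at the point $(y_1,\ldots,y_r,0,\ldots,0)$. Let $H(\mathbf{e})$ be its integral over $s_1>\cdots>s_\nu>0$ with $s_l<\tau_{i_l}\wedge\tau_{j_l}$. For $g>0$ define
\begin{equation}\label{Crit}
\mathcal{M}_g(\tau_1,y_1;\ldots;\tau_r,y_r)=\sum_{\nu\geq0}\ \sum_{(i_1j_1)\cdots(i_\nu j_\nu)=\mathrm{id}}g^{\nu-r}H(\mathbf{e}).
\end{equation}
Convergence of this series follows from Lemmas \ref{Bound} and \ref{Limit}. For $r=2$, the term $H((12),(12))$ equals \eqref{Heat}, because $p_s^2=p_{s/2}/\sqrt{4\pi s}$ gives
$$
\int_0^s\int_\R p_{s-s'}(z-z')^2p_{s'}(z')^2\,dz'\,ds'=\tfrac14p_{s/2}(z).
$$

\section{Background Definitions}\label{Back}

\subsection{Non--commutative probability}

Our state $\omega$ will be the expectation of the normalized trace of a random matrix. It is tracial, and it satisfies H\"older's inequality $|\omega(X_1\cdots X_p)|\leq\prod_i\|X_i\|_p$ with $\|X\|_p=\omega(|X|^p)^{1/p}$. As in \cite{Ku}, convergence means convergence of all mixed moments, with the factors in any order.

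Cumulants are defined recursively by
$$
\omega(X_1\cdots X_r)=\sum_{\pi}\prod_{B\in\pi}\kappa(X_i:i\in B),
$$
where $\pi$ runs over set partitions and each block keeps its original order. Cumulants of order at least two are unchanged by adding constants, and $\kappa(X_1,X_2)$ is symmetric. So centered self--adjoint variables converge to a classical Gaussian vector if their covariances converge and their higher cumulants tend to zero. The next lemma is in the spirit of Marcinkiewicz's theorem.

\begin{lemma}\label{Positive}
Consider finitely many centered self--adjoint variables depending on $L$, each of which converges to a Gaussian variable. If all their joint cumulants are non--negative, then those of order $r\geq3$ tend to zero.
\end{lemma}
\begin{proof}
Let $\kappa=\kappa(X_1,\ldots,X_r)$, with repetitions allowed, and let $m$ be even. Expand $\omega(X_1^m\cdots X_r^m)$ in cumulants, and keep only the $(m!)^{r-1}$ partitions whose blocks take one factor from each of the $r$ powers. This gives
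$$
(m!)^{r-1}\kappa^m\leq\omega(X_1^m\cdots X_r^m)\leq\prod_i\|X_i\|_{rm}^m.
$$
Since $\lim_L\|X_i\|_{rm}\leq K\sqrt m$, we get $\limsup_L\kappa\leq Km^{r/2-(r-1)}$ with $K$ independent of $m$. Let $m\to\infty$.
\end{proof}

\subsection{Representation theory}

Let $q>0$, and set
$$
u=q^2,\qquad\delta=|q-q^{-1}|.
$$
Let $V=\C^N$ have basis $v_1,\ldots,v_N$ and matrix units $e_{ab}$. We call the indices \textit{levels}. Define
$$
R=1+\sum_{a,b}w_{ba}\,e_{ab}\otimes e_{ba},\qquad w_{ba}=\begin{cases}q-q^{-1},&b<a,\\ q-1,&b=a,\\ 0,&b>a.\end{cases}
$$
Let $\sT=PR$, where $P$ is the flip. This is a symmetric matrix with eigenvalues $q$ and $-q^{-1}$, and it commutes with $\mathcal{U}_q(\mathfrak{gl}_N)$ for the co--product used in \cite{Ku}. On $V^{\otimes k}$ the \textit{Jucys--Murphy elements} are
$$
J_j=\sT_{j-1}\cdots\sT_1\sT_1\cdots\sT_{j-1}=R_{j-1,j}^*\cdots R_{1j}^*R_{1j}\cdots R_{j-1,j},\qquad1\leq j\leq k.
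$$
We use the following standard consequence of Schur--Weyl duality and the seminormal form \cite{Ji,R}. The $J_j$ commute, and on the isotypic component of highest weight $\lambda$ each joint eigenvalue lists the numbers $u^{c(\square)}$, $\square\in\lambda$, in some order. Here $c(\square)$ is the content, column minus row.

The matrix $R$ never raises the level of its second factor, and it fixes $v_b\otimes v_a$ for $b>a$. Hence if $J_j$ is compressed to levels at most $n$ in the $j$th factor, it ignores the factors of level greater than $n$. The statement above therefore holds for the compressed elements and the subalgebra $\Uq$.

\section{Quantum Random Walks on Quantum Groups}\label{Walk}

Take a Poisson process of rate $N$ on a bounded time interval $[0,T]$, and attach a copy of $V$ to each of its points, called \textit{sites}. Let $\omega$ be the expectation of the normalized trace on the tensor product of all sites. For $n\leq N$, let $\Uq$ act on the sites in $[0,t]$ through the iterated co--product. An interval of length $t$ has normalized character $e^{t\sum(x_i-1)}$, and disjoint intervals are independent. This is the walk of \cite{Ku}.

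A function of $\lambda=\lambda^{(n)}(t)$ denotes the operator which acts by its value on each isotypic component of this action. The observables are
$$
S_f(n,t)=\sum_{i=1}^nf\Big(\frac{\lambda_i-i+1}{L}\Big),\qquad C^{(n)}(t)=\sum_{i=1}^nu^{\lambda_i-i+1}.
$$
The second is the action of the element $C_q^{(n)}$ of \cite{Ku}, as evaluation on a lowest weight vector shows. The law of a single $\lambda^{(n)}(t)$ does not depend on $q$. It is the Charlier ensemble, and we use three facts about it from \cite{Jo}. The size $|\lambda|$ is Poisson with mean $nt$. The points $\lambda_i-i+1$ are determinantal, with an orthogonal projection as kernel. Finally, $\lambda_1$ has the law of the longest weakly increasing subsequence of a uniform word in $n$ letters whose length is Poisson with mean $nt$.

Add an auxiliary copy of $V$, and let $R_i$ couple it to the $i$th site. If there are $k$ sites in $[0,t]$, write
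$$
R_k^*\cdots R_1^*R_1\cdots R_k=\sum_{a,b}M_{ab}(t)\otimes e_{ab}.
$$
Then $M_{ab}(0)=\mathbf{1}_{a=b}$, and at a site $s$,
\begin{equation}\label{Step}
M_{a\bar a}(s)=\sum_{b,\bar b}M_{b\bar b}(s-)\big(\mathbf{1}_{a=b}+w_{ba}e^{(s)}_{ba}\big)\big(\mathbf{1}_{\bar a=\bar b}+w_{\bar b\bar a}e^{(s)}_{\bar a\bar b}\big).
\end{equation}
The compressed Jucys--Murphy element at $s$ is $J_s=\sum_{a,b\leq n}M_{ab}(s-)e^{(s)}_{ab}$. Interpreting $J_s^0$ as $\sum_{a\leq n}e_{aa}^{(s)}$, we have
\begin{equation}\label{JM}
\sum_{s\leq t}J_s^k=\sum_{\square\in\lambda^{(n)}(t)}u^{kc(\square)},\qquad k\geq0.
\end{equation}

Define
$$
Y_k(n,t)=\frac1{L^{k+1}}\sum_{\square\in\lambda^{(n)}(t)}\Big(\frac{u^{c(\square)}-1}{u-1}\Big)^k,
$$
extended by continuity to $q=1$.

\begin{proposition}\label{Expand}
Let $X_i=Y_{k_i}(n_i,t_i)$ be formed with parameter $q_i$, and let $u_i=q_i^2$. Then
$$
\kappa(X_1,\ldots,X_r)=\sum_{\Gamma\ \mathrm{connected}}L^{-m}\prod_{i=1}^r\big(L(u_i-1)\big)^{m_i-1-k_i}\sum_b\int\prod_{j\ \mathrm{not\ a\ root}}\hat w_j\,ds.
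$$
The loops have orders $k_1,\ldots,k_r$, and $(b,s)$ runs over labellings for the points $(n_i,t_i)$ with integer levels. For an edge of the $i$th loop, $\hat w_j=1/(q_i+1)$ if $b_j=b_{\gamma^{-1}j}$, and $\hat w_j=1/q_i$ otherwise.
\end{proposition}
\begin{proof}
By \eqref{JM}, $Y_k=L^{-k-1}\sum_s((J_s-J_s^0)/(u-1))^k$. Expand each of the $k$ matrices $M-1$. The factors $R^*$ give a descending strand, the factors $R$ give an ascending strand, and subtracting $1$ removes the empty pair. The site $s$ is the root. Thus $Y_k$ is a sum over loops of products
$$
L^{-m}(L(u-1))^{m-1-k}\prod_{j<m}\hat w_j\ \prod_{j=1}^me^{(s_j)}_{b_j,\,b_{\gamma^{-1}j}},
$$
where $\hat w=w/(u-1)$.

In a product of $r$ such terms, group the edges into blocks according to their sites. The normalized trace at a site is $N^{-1}$ if $b_{\gamma^{-1}j}=b_{\sigma j}$ for every $j$ in its block, and is zero otherwise. So the levels must be constant on faces. By the Mecke formula, the sum over distinct sites becomes an integral with a factor $N$ for each block. The moment is therefore the stated sum taken over all diagrams. The weights factor over connected components, which proves the formula.

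It remains to check absolute convergence. A block meets each strand at most once. Let $k_0=r+2\sum k_i$. A diagram with $v$ blocks, together with their chronological order, is determined by a list of $v$ subsets of the $k_0$ strands and roots. Hence
\begin{equation}\label{Count}
m\leq k_0v,\qquad\sum_{\Gamma\text{ with }v\text{ blocks}}\int ds\leq\frac{(2^{k_0}T)^v}{v!}.
\end{equation}
Everything else grows at most exponentially in $m$.
\end{proof}

For $C^{(n)}$ there are closed formulas. Let
$$
\RR_m(t)=e^{(u-1)t}\sum_{j=0}^m\binom mj\frac{(\delta^2t)^j}{j!},
$$
and let $\RR^\sharp$ be the same function with $q^2$ in place of $q$. Let $\Lambda_{ab}(ds)$ be the measure with an atom $e_{ab}^{(s)}$ at each site, minus $\mathbf{1}_{a=b}\,ds$.

\begin{proposition}\label{Exact}
We have $C^{(n)}(t)=\sum_{a\leq n}u^{a-n}M_{aa}(t)$ and $\omega(M_{aa}(t))=\RR_{a-1}(t)$. Furthermore,
\begin{equation}\label{Duhamel}
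C^{(n)}(t)-\omega(C^{(n)}(t))=(u-1)\int_0^t\sum_{a,b\leq n}\RR_{n-a\vee b}(t-s)M_{ab}(s-)\Lambda_{ab}(ds),
\end{equation}
\begin{equation}\label{ExactCov}
\kappa\big(C^{(n_1)}(t_1),C^{(n_2)}(t_2)\big)=(u-1)^2\int_0^{t_1\wedge t_2}\sum_{a=1}^{n_1\wedge n_2}\RR_{n_1-a}(t_1-s)\RR_{n_2-a}(t_2-s)\RR^\sharp_{a-1}(s)\,ds.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{Step}, the jump of $M_{aa}$ at a site is
\begin{equation}\label{Jump}
(u-1)\sum_{b\vee\bar b=a}M_{b\bar b}e_{b\bar b}+\delta^2\sum_{b,\bar b<a}M_{b\bar b}e_{b\bar b}.
\end{equation}
Since $(u-1)u^{b-n}+\delta^2\sum_{b<a\leq n}u^{a-n}=u-1$, the jump of $\sum_{a\le n}u^{a-n}M_{aa}$ is $(u-1)J_s$. By \eqref{JM} this is also the jump of $C^{(n)}=\sum_iu^{1-i}+(u-1)\sum_\square u^{c(\square)}$. The initial values agree, so the first identity holds.

Let $(\mathcal{A}F)(n)=(u-1)F(n)+\delta^2\sum_{1\leq a<n}F(a)$. Then $e^{t\mathcal{A}}$ sends $\mathbf{1}_{n\geq a}$ to $\RR_{n-a}(t)\mathbf{1}_{n\geq a}$. Averaging \eqref{Jump} shows that $\omega(M_{aa})$ solves $F'=\mathcal{A}F$, which gives the second identity. The drift of $C^{(n)}$ is $(u-1)\sum_{a\leq n}M_{aa}=(\mathcal{A}C)(n)$, as in \cite[Proposition 6.3]{Ku}. Variation of constants gives \eqref{Duhamel}.

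For integrands depending only on earlier sites, the Mecke formula gives the isometry
\begin{equation}\label{Iso}
\omega\Big(\int\sum F_{ab}\,d\Lambda_{ab}\int\sum G_{ab}\,d\Lambda_{ab}\Big)=\int\sum\omega(F_{ab}G_{ba})\,ds.
\end{equation}
By \eqref{JM}, $\frac d{ds}\E\sum_\square u^{c(\square)}=\sum_{a\leq n}\RR_{a-1}(s)$. The law of $\lambda$ does not depend on $q$, so the same holds for $u^2$ and $\RR^\sharp$. Using \eqref{JM} with $k=2$,
$$
\sum_{a,b\leq n}\omega(M_{ab}(s)M_{ba}(s))=\frac d{ds}\E\sum_\square u^{2c(\square)}=\sum_{a\leq n}\RR^\sharp_{a-1}(s).
$$
Taking differences in $n$ and applying \eqref{Iso} to \eqref{Duhamel} proves \eqref{ExactCov}.
\end{proof}

\section{Connections to an interacting particle system}\label{Part}

In this section $q>1$, $L\delta\to\infty$, and $L\delta^3$ is bounded. Let $\rho>0$ be fixed, or converge to a positive limit. Set
\begin{equation}\label{Scales}
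\zeta=1+\frac\delta\rho,\quad Z(n,t)=\zeta^ne^{(u-1+\delta\rho)t},\quad W=\sqrt{\frac{2\rho^3L}{\delta}},\quad\beta=\sqrt{L\delta^3},\quad g=(1+\rho)\sqrt{\frac2\rho}\,\beta.
\end{equation}
We study $X_i=C^{(n_i)}(t_i)/Z(n_i,t_i)$, for $1\leq i\leq r$, at points
\begin{equation}\label{Points}
t_i=\tau_iL,\qquad n_i=\rho(\rho+\delta)t_i+(y_i+o(1))W.
\end{equation}

\subsection{Histories}

Write each $C^{(n_i)}$ as $\sum_au^{a-n_i}M_{aa}$, and use \eqref{Step} to remove the sites one at a time, from the latest to the earliest. The $i$th factor becomes active at time $t_i$. Its row index is a descending strand $\sD_i$ and its column index is an ascending strand $\sA_i$. In the product these occur in the order $\sD_1\sA_1\cdots\sD_r\sA_r$.

A site acts on a nonempty set $S$ of active strands. Each strand of $S$ moves from an old level $a$ to a new level $b\leq a$, with weight $w_{ba}$. The trace at the site imposes one condition for each two cyclically consecutive strands of $S$:
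\begin{itemize}
\item $\sD$ followed by $\sA$: the old levels agree;
\item $\sA$ followed by $\sD$: the new levels agree;
\item $\sA$ followed by $\sA'$: the new level of $\sA$ is the old level of $\sA'$;
\item $\sD$ followed by $\sD'$: the new level of $\sD'$ is the old level of $\sD$.
\end{itemize}

At all times each active descending strand has an ascending \textit{partner} at the same level. We call $\sD_i$ with its partner the $i$th \textit{particle}. Initially the partner of $\sD_i$ is $\sA_i$. At a site, the conditions above join the old pairs into chains. Each chain either links a descending and an ascending strand, which become partners, or closes up. Let $c(S)$ be the number of closed chains, and define the \textit{defect}
$$
d(S)=|S|-1-c(S).
$$
Since $c(S)\leq|S|/2$, the defect is zero exactly when $S$ is one strand or one particle. These are the \textit{free moves}. They keep the partners, and on each particle they add up to the operator $\mathcal{A}$. Every other $S$ is an \textit{interaction}, and involves at least two particles.

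At time $0$ the level of $\sD_i$ must equal that of $\sA_i$ and be at least $1$. As levels only decrease, we may let them run over $\Z$ and impose this at the end. Let $d_0$ be $r$ minus the number of cycles of the final pairing, viewed as a permutation.

Now conjugate by $\zeta^a$ and divide by $\prod_iZ(n_i,t_i)$. Then $\omega(X_1\cdots X_r)$ is a sum over \textit{histories}, with these non--negative weights:
\begin{itemize}
\item particle $i$ starts at a level $a\leq n_i$ with weight $(u\zeta)^{a-n_i}$;
\item between interactions the particles are independent random walks, which jump down by $j\geq1$ at rate $\delta^2\zeta^{-j}$;
\item an interaction has weight $\zeta^{-\ell}\prod w$, where $\ell$ is the total descent of the particles;
\item the final levels $a_i\geq1$ have weight $\prod_i\zeta^{-a_i}$, and must be constant on the cycles of the pairing.
\end{itemize}

Partners always belong to factors that have already been connected by interactions. The weights therefore factor over connected components, and $\kappa(X_1,\ldots,X_r)$ is the sum over the histories whose interactions connect all $r$ factors. In particular it is non--negative. This conclusion does not use \eqref{Points}.

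Consider a history with interactions $S_1,\ldots,S_\nu$ and total defect $d=d_0+\sum_ld(S_l)\geq\nu$. Deleting its free moves leaves a diagram without roots, which has $\nu$ blocks, $\sum|S_l|$ edges and $\sum c(S_l)+r-d_0$ faces. So \eqref{Euler} gives
\begin{equation}\label{Defect}
d\geq2r-2\qquad\text{for connected histories.}
\end{equation}

Let $\xi_s$ be the descent of a free particle in time $s$, and let $\mathsf{p}=\delta/(\rho+\delta)$. The jumps occur at rate $\delta\rho$ and are geometric with parameter $\mathsf{p}$. Hence $\Prob(\xi_s=0)=e^{-\delta\rho s}$, and for $m\geq1$,
\begin{equation}\label{Free}
\Prob(\xi_s=m)=\mathsf{p}\,\Prob\big(\mathrm{Poisson}(\delta\rho s)=1+\mathrm{Binomial}(m-1,\mathsf{p})\big)\leq K\delta(\delta s)^{-1/2},
\end{equation}
where the two variables are independent. Fix $s>0$ and write $m=\rho(\rho+\delta)sL+yW\geq1$. The local limit theorem applied to \eqref{Free} gives
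\begin{equation}\label{LLT}
W\,\Prob(\xi_{sL}=m)=p_s(y)+o(1)
\end{equation}
locally uniformly in $y$. An exponential tilt with parameter $\pm(L\delta)^{-1/2}$ bounds the left side by $Ke^{-c|y|}$.

\subsection{Estimates}

The \textit{type} of a history is its sequence $S_1,\ldots,S_\nu$. There are at most $4^{r\nu}$ types of length $\nu$.

\begin{lemma}\label{Bound}
The histories of a given type contribute at most
$$
\frac{K^{\nu+1}}{\Gamma(1+\nu/2)}\,\beta^{d-r}(L\delta)^{(\nu-d)/2},
$$
where $K$ does not depend on the type.
\end{lemma}
\begin{proof}
Cut $\Z$ into cells of $\lceil1/\delta\rceil$ levels. Bound a non--negative function of the positions by its maximum on each product $Q$ of cells, and index the cells by integers. On these maxima the four weights act as follows.

(a) Starting a particle multiplies by a function of its cell whose sum is at most $K$.

(b) By \eqref{Free}, free motion for time $s$ is dominated by convolution, in each coordinate, with a kernel of mass at most $2$ and maximum at most $K(\delta s)^{-1/2}$.

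(c) An interaction $S$ is dominated by the kernel $K\delta^{d(S)+1}e^{-c|Q-Q'|-c|Q_i-Q_j|}$, for two particles $i\neq j$ involved in it. Indeed, $\prod w\leq\delta^{|S|}$. The old positions are determined by the new ones and by the levels of the $c(S)$ closed chains, and each such level has $\lceil1/\delta\rceil$ choices within a cell. The old and new levels of the strands of $S$ lie on a closed path whose downward steps sum to $\ell$. They are therefore within $\ell$ of each other, and $\zeta^{-\ell}$ supplies the exponential factor.

(d) The final sum is dominated by summing against $K\delta^{d_0-r}e^{-c|Q|}$.

Fix the interaction times. The interval $[0,\min_it_i]$ contains a gap of length at least $\min_it_i/(\nu+1)$ with no interaction. Bound the kernel of this gap by its maximum, $(K(\nu+1)/(L\delta))^{r/2}$. This decouples the two sides of the gap, and we estimate each side in $\ell^1$, working towards the gap. By (b) and (c), an interaction $S$ costs
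$$
K\delta^{d(S)+1}(\delta s)^{-1/2},
$$
where $s$ is the length of the free stretch next to it on the side away from the gap. That stretch ends at another interaction, at some $t_i$, or at $0$.

The $t_i$ and the gap split the interactions into at most $r+1$ groups. The integral of $\prod s^{-1/2}$ over their times is thus bounded by products of Dirichlet integrals, and is at most $K^{\nu+1}L^{\nu/2}/\Gamma(1+\nu/2)$. The remaining powers combine to
$$
(L\delta)^{-r/2}\,\delta^{d_0-r}\prod_l\delta^{d(S_l)}(L\delta)^{1/2}=\beta^{d-r}(L\delta)^{(\nu-d)/2}.\qedhere
$$
\end{proof}

So the leading histories have $d=\nu$. This means that every interaction has defect $1$ and that the final pairing is the identity.

\begin{lemma}\label{Limit}
An interaction of defect $1$ involves two particles and exchanges their partners. Let $\mathbf{e}$ be a sequence of $\nu$ transpositions whose product is the identity. The histories with $d=\nu$ whose $l$th interaction involves the particles $i_l,j_l$ contribute $g^{\nu-r}(H(\mathbf{e})+o(1))$ in total.
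\end{lemma}
\begin{proof}
Defect $1$ means that $(|S|,c(S))$ is $(2,0)$, $(3,1)$ or $(4,2)$. In each case two particles $(\sD,\sA)$ and $(\sD',\sA')$ are involved, and the trace conditions exchange the partners. Define the \textit{mass} of $S$ as the sum of its weights over the old distance between the particles and over their displacements. Each summation variable is weighted by a geometric series with sum asymptotic to $\rho/\delta$. Up to errors $O(\delta^2)$ from ties, the masses are as follows.
\begin{itemize}
\item $S=\{\sD,\sA'\}$ or $\{\sD',\sA\}$. The old levels agree and there is one free new level, so each has mass $\delta\rho$. Two strands of the same kind force a tie, and have mass $O(\delta^2)$.
\item $S$ consists of one particle and one strand $\mathsf{X}$ of the other, in the cyclic order $(\sD,\sA,\mathsf{X})$ or $(\sD',\sA',\mathsf{X})$. The old level of $\mathsf{X}$ lies between the old level of that particle and a free new level. The mass is $\delta^3(\rho/\delta)^2=\delta\rho^2$.
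\item $S$ has the cyclic order $(\sD,\sA,\sD',\sA')$. There are two free new levels, lying below both old levels. The mass is $2\delta^4(\rho/\delta)^3=2\delta\rho^3$.
\end{itemize}
There are four triples of the second kind if the four strands are in the cyclic order $\sD\sA\sD'\sA'$, none if the order is $\sD\sA'\sD'\sA$, and two for each of the other four orders. The total mass is therefore
$$
2\delta\rho(1+\rho)^{1+\chi}+O(\delta^2),
$$
with $\chi=1,-1,0$ in these three cases. Now $\chi$ is exactly the change in the number of particles whose ascending strand stands to the left of its partner in the product. That number is zero at the start and at the end. So the factors $(1+\rho)^\chi$ cancel along the history.

Fix the interaction times $s_lL$, distinct from each other and from the $t_i$. Terms in which a particle does not jump during some free stretch are exponentially small in $L\delta$, by the proof of Lemma \ref{Bound}. For the rest use \eqref{LLT}. The starting, interaction and final weights decay exponentially on the scale $1/\delta=o(W)$. The sums over positions are therefore Riemann sums of heat kernels, in which each interaction forces two particles to meet. They converge to the density defining $H(\mathbf{e})$.

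As for the constants, each particle contributes its starting weight, its final weight and a factor $1/W$, while each interaction contributes its mass and a factor $L/W$:
$$
\frac{\rho}{\delta(1+\rho)}\cdot\frac\rho\delta\cdot\frac1W=\frac1g,\qquad2\delta\rho(1+\rho)\cdot\frac LW=g.
$$
The integrable bound in the proof of Lemma \ref{Bound} justifies integrating over the $s_l$.
\end{proof}

\section{Asymptotic Fluctuations}\label{Asympt}

\subsection{All linear statistics}

For a function $\psi$, let $\bar Y[\psi]$ be $L^{-1}\sum_{\square\in\lambda^{(n)}(t)}\psi(c(\square)/L)$ minus its mean.

\begin{lemma}\label{Approx}
Let $n/L\to\eta>0$ and $t/L\to\tau>0$. There are constants $A$ and $K_p$, depending only on $\eta,\tau$ and $p$, such that whenever $|\psi_L(x)|\leq Ke^{K|x|}$,
$$
\limsup_L\|\bar Y[\psi_L]\|_p\leq K_p\limsup_L\sup_{|x|\leq A}|\psi_L(x)|.
$$
\end{lemma}
\begin{proof}
Counting weakly increasing subsequences gives $\Prob(\lambda_1\geq m)\leq\binom{n+m-1}mt^m/m!\leq e^{-m}$ for $m\geq AL$, if $A>\eta$ is large enough. All contents exceed $-n$. So the part of $\psi_L$ outside $[-A,A]$ is negligible in every $L^p$, and we may assume that $\psi_L$ is supported in $[-A,A]$. Let $\varepsilon=\sup|\psi_L|$.

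Up to a constant, $\bar Y[\psi_L]=\sum_iF(\lambda_i-i+1)$, where $|F(x+1)-F(x)|\leq\varepsilon/L$ and $|F|\leq(2A+1)\varepsilon$. If $\Pi$ is the correlation kernel, the variance is
$$
\tfrac12\sum_{x,y}(F(x)-F(y))^2\Pi(x,y)^2\leq\varepsilon^2L^{-2}\Var|\lambda|=\varepsilon^2nt/L^2.
$$
For the higher cumulants we follow \cite{So,BD}. The $r$th cumulant, $r\geq2$, is a linear combination of traces $\Tr(F^{l_1}\Pi\cdots F^{l_j}\Pi)$ with $\sum l_i=r$, and its coefficients sum to zero. Each trace equals $\Tr(\Pi F\Pi)^r$ plus terms containing both $\Pi F(1-\Pi)$ and its adjoint. The squared Hilbert--Schmidt norm of this operator is the variance. So the $r$th cumulant is $O(\varepsilon^r)$, which proves the lemma.
\end{proof}

\begin{theorem}\label{All}
For $1\leq j\leq r$, let $n_j/L\to\eta_j>0$, $t_j/L\to\tau_j>0$ and $L\log q_j\to h_j\in\R$. Let $f_j$ be admissible, and form $S_{f_j}(n_j,t_j)$ with parameter $q_j$. Then
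$$
\Big(S_{f_j}(n_j,t_j)-\omega\big(S_{f_j}(n_j,t_j)\big)\Big)_{j=1}^r\longrightarrow\big(\G_{h_j}(f_j,\eta_j,\tau_j)\big)_{j=1}^r
$$
with respect to $\omega$. The $f_j$ may also depend on $L$, provided that their derivatives converge locally uniformly and obey a common exponential bound.
\end{theorem}
\begin{proof}
First consider the variables $Y_k$, and take $N$ and $T$ of order $L$. In Proposition \ref{Expand}, $L(u_i-1)\to\theta_i$. By \eqref{Euler}, the power of $L$ carried by a connected diagram on $r$ loops is
$$
\#\text{blocks}+\#\text{faces}-m\leq2-r.
$$
By \eqref{Count}, the diagrams with $v$ blocks contribute at most $L^{2-r}K^v/v!$ in total. So cumulants of order $r\geq3$ tend to zero. For $r=2$, dominated convergence leaves the planar diagrams, and the sums over levels become integrals. An edge with the same face on both sides has $\hat w\to1/2$. Every other edge has $\hat w\to1$, apart from a vanishing fraction of ties. This gives \eqref{Cov}.

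For general $f$, the centered statistic $S_f$ equals $\bar Y[\psi_L]$ with $\psi_L(x)=L(f(x+1/L)-f(x))\to f'(x)$. The centered $Y_k$ equals $\bar Y[\varphi_L^k]$ with $\varphi_L(x)=(u^{Lx}-1)/(L(u-1))\to\phi_\theta(x)$. Since $\phi_\theta$ is strictly increasing, polynomials in $\phi_\theta$ are dense in $C[-A,A]$. By Lemma \ref{Approx}, the centered $S_f$ is therefore approximated in every $\|\cdot\|_p$, as $L\to\infty$, by linear combinations of the centered $Y_k$. The case $p=2$ shows that $\G_h$ extends by continuity to admissible $f$. H\"older's inequality then gives the convergence of all mixed moments.
\end{proof}

\begin{remark}
Taking all $q_j=e^{h/L}$ and $f_j=e^{2hx}$ recovers \cite[Theorem 6.4]{Ku} for a single quantum group. For unequal $q_j$ we multiply the operators on the common tensor space, while \cite{Ku} multiplies them in Gelfand--Tsetlin bases, and we do not claim that the two limits agree. We also make no use of that case of \cite{Ku}. Its Theorem 4.2(2b) treats the trace over a tensor product as a sum over irreducible summands, and this fails for mixed products. Indeed, on the span of $v_1\otimes v_2$ and $v_2\otimes v_1$ the element $C_q^{(2)}$ is an affine function of $\sT_q$, and
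$$
\Tr(\sT_q\sT_{\tilde q})=(q-q^{-1})(\tilde q-\tilde q^{-1})+2\neq q\tilde q+(q\tilde q)^{-1}\qquad\text{if }q\neq\tilde q.
$$
The two--point function computed in \cite{Ku} still appears within a single walk. By \eqref{Duhamel}, it is the covariance under $\G_h$ of $e^{2\tilde hx}$ at the earlier time and $e^{2hx}$ at the later time.
\end{remark}

\begin{proof}[Proof of Proposition \ref{Props}]
(1) The case $q=1$ is the walk of \cite{K}, whose polynomial statistics converge to $\mathfrak{G}$. If $n_1\geq n_2$ and $t_1\leq t_2$, the two observables commute. Their joint law is determined by dimensions, branching multiplicities and tensor product multiplicities, none of which depend on $q$.

(2) Pass to the limit in \eqref{ExactCov}, using $\RR_{[\eta L]}(\tau L)\to\mathcal{I}_\theta(\eta,\tau)$ locally uniformly.

(3) Let $h>0$, $\eta_1\leq\eta_2$ and $\tau_1\leq\tau_2$. We have $|\lambda^{(n)}(t)|-nt=\sum_{a\leq n}\Lambda_{aa}([0,t])$. By \eqref{Duhamel} and \eqref{Iso}, the covariance of $\G_h(x,\eta_1,\tau_1)$ and $\G_h(e^{\theta x},\eta_2,\tau_2)$ is
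$$
\theta e^{\theta\tau_2}\int_0^{\eta_1}\int_0^{\tau_1}I_0\big(2\theta\sqrt{(\eta_2-a)(\tau_2-s)}\big)I_0\big(2\theta\sqrt{as}\big)\,ds\,da.
$$
At $q=1$, levels and sites are exchangeable, so the same covariance under $\G_0$ is proportional to $\eta_1\tau_1$. The integrand above is not constant: it equals $1$ at $(0,\tau_2)$ and exceeds $1$ at $(0,0)$. So $\G_h$ and $\G_0$ differ.

Replacing $L$ by $cL$ shows that $\G_{ch}(f,\eta,\tau)$ and $\G_h(f(\cdot/c),c\eta,c\tau)$ have the same law as fields. If $\G_h$ and $\G_{ch}$ had the same law for some $0<c<1$, then so would $\G_h$ and $\G_{c^jh}$ for every $j$. The covariance is continuous in $h$, because Theorem \ref{All} holds along every sequence with $L\log q\to h$. Letting $j\to\infty$ gives a contradiction.
\end{proof}

\subsection{The range of $q$}

We use the notation \eqref{Scales} for $q<1$ as well.

\begin{theorem}\label{Range}
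Suppose that $L\delta\to\infty$.

(1) Let $L\delta^3\to0$, with $q$ on either side of $1$. Let $(n_j,t_j)$ satisfy \eqref{Points} with a fixed $\rho=\rho_j$, and let $Z_j$ be the corresponding normalization. Then
$$
\left(\frac{C^{(n_j)}(t_j)-\omega(C^{(n_j)}(t_j))}{Z_j}\right)_{j=1}^r\longrightarrow\big(\mathcal{H}_{\rho_j}(\tau_j,y_j)\big)_{j=1}^r,
$$
where the $\mathcal{H}_\rho$ are independent copies of $\mathcal{H}$. This includes $n_j=[\eta_jL]$, with $\rho_j=\sqrt{\eta_j/\tau_j}$ and $y_j=0$.

(2) Let $q>1$ and $g\to g_\infty\in(0,\infty)$, and let the points satisfy \eqref{Points} with a common $\rho$. Then
$$
\omega\Big(\prod_{j=1}^r\frac{C^{(n_j)}(t_j)}{Z_j}\Big)\longrightarrow\mathcal{M}_{g_\infty}(\tau_1,y_1;\ldots;\tau_r,y_r).
$$
The limit does not depend on the order of the factors, and its third cumulants are positive.

(3) Let $q>1$ and $L\delta^3\to\infty$. Then $C=C^{([\eta L])}(\tau L)$ satisfies $(C-\E C)/\sqrt{\Var C}\to0$ in probability.

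Consequently, for any sequence $q>1$, the standardized $C^{([\eta L])}(\tau L)$ converges in moments to a Gaussian variable if and only if $L^{1/3}\log q\to0$.
\end{theorem}
\begin{proof}
(2) Since $d\leq2r\nu+r$, the bounds of Lemma \ref{Bound} are summable over all types, uniformly in $L$. The types with $d>\nu$ vanish in the limit, and Lemma \ref{Limit} gives \eqref{Crit}. A third cumulant converges to the part of \eqref{Crit} in which the transpositions act transitively, and this is positive.

(1) First let $q>1$ and let all $\rho_j$ be equal. By Lemma \ref{Bound} and \eqref{Defect},
$$
\kappa(X_1,\ldots,X_r)=O(\beta^{r-2}),
$$
which tends to zero for $r\geq3$. For $r=2$ only the histories with $d=\nu=2$ survive, and by Lemma \ref{Limit} the limit is $H((12),(12))$. This is \eqref{Heat}.

For general $\rho_j$, each variable is now known to be asymptotically Gaussian, and all joint cumulants are non--negative. By Lemma \ref{Positive}, those of order at least three tend to zero. It remains to treat the covariance when $\rho_1\neq\rho_2$. For any $\rho$,
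$$
\RR_m(t)=Z(m,t)\,\Prob\big(\mathrm{Binomial}(m,\mathsf{p})=\mathrm{Poisson}(\delta\rho t)\big).
$$
The probability is at most $K(\delta t)^{-1/2}$, and its sum over $m$ is $1/\mathsf{p}$. Use this in \eqref{ExactCov} with $\rho_1$ and $\rho_2$ for the first two factors. For $\RR^\sharp$, which has $u-u^{-1}\sim2\delta$ in place of $\delta$, choose $\rho^\sharp$ so that $\zeta^\sharp=\zeta_1\zeta_2$. Then $\rho^\sharp$ tends to the harmonic mean of $\rho_1$ and $\rho_2$. After division by $Z_1Z_2$, the powers of $\zeta$ cancel up to a bounded factor, and the exponentials leave
$$
\exp\big(\delta s(2\rho^\sharp-\rho_1-\rho_2+o(1))\big)\leq e^{-c\delta s}.
$$
Sum the first probability over $a$ and bound the other two by their maxima. The normalized covariance is at most
$$
K\int_0^{t_2}\frac{e^{-c\delta s}\,ds}{\sqrt{s(t_2-s)}}\longrightarrow0.
$$

Now let $q<1$. We compare with $1/q$, which has the same $\delta$. In \eqref{ExactCov} divided by $Z_1Z_2$, the only factor that changes under $q\mapsto1/q$ is $(u-1)^2e^{(u-1)^2s}$. It changes by $1+o(1)$, because $L\delta^3\to0$. So the limiting covariances are the same.

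For the higher cumulants, expand $M_{ab}(s-)$ in \eqref{Duhamel} into two strands, both possibly empty, with root $s$. As in Proposition \ref{Expand}, the cumulant is a sum over connected diagrams. The compensator in $\Lambda$ removes those in which a root is alone in its block. A non--root edge which is alone in its block has weight $q-1$ and does not change the level. Summing over such edges gives a factor $e^{2(q-1)s}$ for each loop. In the remaining diagrams the non--root edges have weights $w$, and the $i$th root has weight
$$
(u-1)e^{(u-1)t_i}\cdot e^{-(q-1)^2s}\cdot\sum_j\binom{n_i-a\vee b}j\frac{(\delta^2(t_i-s))^j}{j!}.
$$
The factor $e^{(u-1)t_i}$ cancels against $Z_i$. Under $q\mapsto1/q$ the last sum is unchanged, $|u-1|e^{-(q-1)^2s}$ changes by $1+o(1)$, and no $|w|$ decreases. All terms for $1/q$ are non--negative. Hence the normalized cumulant for $q$ is at most $1+o(1)$ times that for $1/q$ in absolute value, and tends to zero.

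(3) Let $n=[\eta L]$, $t=\tau L$ and $\mu(\alpha)=\E\sum_ie^{\alpha(\lambda_i-i+1)}$. This function is log--convex, so $\mu(2\alpha)/\mu(\alpha)^2$ is non--decreasing for $\alpha>0$. We evaluate the ratio at the critical scale. Let $\alpha=\log u$ be a fixed multiple of $L^{-1/3}$, and choose $\rho$ so that $n=\rho(\rho+\delta)t$. Writing $\zeta=e^{2x}$, we have $\sinh x=\sqrt{t/n}\,\sinh(\alpha/2)$ and
$$
\log Z=t\sinh\alpha+n(2x+\sinh2x)=\alpha(t+2\sqrt{nt})+g^2\tau/24+o(1).
$$
Part (2) with $r=1$ gives $\mu(\alpha)\sim Z/(g\sqrt{2\pi\tau})$. Doubling $\alpha$ multiplies $g^2$ asymptotically by $8$, so
$$
\mu(2\alpha)/\mu(\alpha)^2\sim\tfrac12g\sqrt{\pi\tau}\,e^{g^2\tau/4}.
$$
Here $g$ can be taken arbitrarily large. By monotonicity, the ratio tends to infinity whenever $L\delta^3\to\infty$. Since $\E C^2\geq\mu(2\log u)$, we get $\Var C/(\E C)^2\to\infty$. As $C>0$, we have $\E|C-\E C|\leq2\E C$, and (3) follows.

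For the last statement, pass to subsequences. If $L\delta$ is bounded, apply Theorem \ref{All} with $f=\varphi_L$. The limiting variance is positive, by Proposition \ref{Props}(2) for $h\neq0$ and because it equals $\eta\tau$ for $h=0$. The other cases are (1), (2) and (3), with $\rho$ in (2) chosen so that $n=\rho(\rho+\delta)t$.
\end{proof}

\end{document}
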